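# Flux in tilted potentials: the exponent at every tilt, Eyring–Kramers prefactors, and the onset of negative resistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov and Kvalheim computed the exponential decay rate of the steady-state flux of a small-noise diffusion in a slightly tilted, generic potential. We improve their theorem in three ways. We find the exponent for every closed one-form, with no smallness or genericity assumption. For Morse–Smale drifts at arbitrary tilt, we prove an Eyring–Kramers formula for the flux. For small tilts we obtain a fully explicit formula that is uniform down to zero tilt and can be differentiated in the tilt. It locates the onset of negative resistance.

## 1. Introduction

### 1.1 Setting and previous results

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$. Let $\alpha$ be a closed, non-exact one-form, and let $b=\alpha^\sharp$ have flow $\Phi_t$. The diffusion with generator $L=b\cdot\nabla+\varepsilon\Delta$ has an invariant probability measure $\mu=\rho\,dx$ and a divergence-free current $J=\rho b-\varepsilon\nabla\rho$. The *flux* of a closed one-form $\omega$ is
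$$F_\varepsilon(\omega)=\int_M\omega(J)\,dx .$$
It depends only on the cohomology class of $\omega$. We call nondegenerate zeros of $b$ of index 0 *wells*, and those of index 1 *saddles*.

For $n\ge2$, the best results I know of are those of Baryshnikov and Kvalheim [BK].

- If $\alpha$ is sufficiently $C^1$-close to $-dU$, with $U$ a generic Morse–Smale function, then $-\varepsilon\log F_\varepsilon(\alpha)$ converges to a height $h_*$ read off the Morse graph [BK, Thm 4.10]. Closeness is unnecessary when there is only one well [BK, Prop. 4.12]. In general the formula fails at large tilt [BK, §8].
- For drifts, not necessarily closed, whose chain recurrent set consists of finitely many hyperbolic zeros, the exponent is given by a spanning-tree formula. This requires an additional strict inequality between two minima over cycle-rooted spanning trees [BK, Thm 5.7].

These results are logarithmic and hold at fixed tilt. They prove that the negative resistance found by Cecchi and Magnasco [CM] occurs, but do not say where it begins. Sharper asymptotics are posed as an open problem in [BK, §9].

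On the circle $\rho$ is explicit, and its exponent and prefactor are known [FG, LaS]. In higher dimensions, Eyring–Kramers laws are known for reversible diffusions [BEGK], for non-reversible ones with a Gibbs invariant measure [LM, LeS], and for certain non-Gibbsian exit problems [LMN]. Here the invariant measure is not explicit, a difficulty emphasized in [LaM]. At zero tilt, the low-temperature effective diffusivity was studied in [KP]. Formal hopping models for tilted potentials appear in [CJ].

### 1.2 The exponent at every tilt

On the universal cover $\tilde M$ write $\alpha=-df$. Define the *flood level* $g$ and the *depth* $D$ by
$$g(x)=\inf\Big\{\sup_{t\ge0}f(\gamma_t):\ \gamma\text{ continuous},\ \gamma_0=x,\ f(\gamma_t)\to-\infty\Big\},\qquad D=g-f\ge0 .$$
They are finite because $\alpha$ is not exact, and $D$ descends to $M$. A point is *wet* if $D>0$ and *dry* if $D=0$. A *lake* is a component of the wet set in $M$.

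The functions $W_\varepsilon=-\varepsilon\log\rho$ are uniformly bounded and uniformly Lipschitz (§2), so they form a precompact family. They converge to the Freidlin–Wentzell rate function under the following condition.

**(F)** $\alpha$ has finitely many zeros, and every forward trajectory of $b$ converges to a zero.

**Theorem A.** *Let $\alpha$ be any closed, non-exact $C^1$ one-form.*

*(a) Along any sequence $\varepsilon\to0$ for which $W_\varepsilon\to W$ uniformly, both $-\varepsilon\log F_\varepsilon(\alpha)$ and $-\varepsilon\log\max|J|$ converge to*
$$\psi:=\min_M\,(W+D)=\min_{\{D=0\}}W=\inf\Big\{\max_\gamma W:\ \gamma\text{ a loop with }\int_\gamma\alpha\ne0\Big\}.$$

*(b) Under (F), the full limit exists and $\psi=\min_{\alpha(z)=0}(W(z)+D(z))$. If $b$ is replaced by smooth drifts $b_\varepsilon\to b$ uniformly, the flux of $\alpha$ is still positive for small $\varepsilon$ and has the same exponent $\psi$.*

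Part (b) covers every system in [BK, Thm 4.10 and Prop. 4.12]. It needs no smallness, hyperbolicity, transversality or spanning-tree inequality.

### 1.3 The prefactor at arbitrary tilt

**(MS)** $\alpha$ is smooth with nondegenerate zeros, every trajectory converges to a zero in both time directions, and stable and unstable manifolds meet transversally.

For a zero $z$ put $H_z=|\det\operatorname{Hess}_zf|$. For a saddle $s$, let $-\lambda_s$ be the negative eigenvalue of the Hessian.

An *outlet* is a dry saddle $s$ such that one unstable separatrix lies in a lake $\ell_s$ and the other contains dry points. These dry points, together with $s$, form a compact arc $\Gamma_s$ that runs from $s$ to the boundary of a lake. Put
$$\alpha(\Gamma_s)=\int_{\Gamma_s}\alpha>0,\qquad k_s=\frac{\lambda_s}{2\pi\sqrt{H_s}}\Big(\sum_{\text{wells }v\in\ell_s}\frac{e^{D(v)/\varepsilon}}{\sqrt{H_v}}\Big)^{-1}.$$

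**Theorem B.** *Under (MS),*
$$F_\varepsilon(\alpha)=(1+O(\varepsilon))\sum_{\text{outlets }s}\mu(\ell_s)\,k_s\,\alpha(\Gamma_s).\tag{1}$$
*The masses $\mu(\ell_s)$ can be eliminated in the following cases.*

*(i) If there is only one well, then (1) holds with $\mu(\ell_s)$ replaced by $1$.*

*(ii) Suppose the lakes have disjoint closures and exactly one outlet each. Let $T(\ell_s)$ be the lake at which $\Gamma_s$ ends. Suppose $T$ has only one cycle $\mathcal O$, and $\max D$ is attained only in lakes of $\mathcal O$. Then*
$$F_\varepsilon(\alpha)=(1+O(\varepsilon))\,\frac{\sum_{\ell_s\in\mathcal O}\alpha(\Gamma_s)}{\sum_{\ell_s\in\mathcal O}k_s^{-1}} .$$

For large tilts outside these two cases, I do not determine the prefactors of the masses in (1).

### 1.4 Small tilt and negative resistance

Let $\alpha=-dU+c\beta$, where $U$ and $\beta$ are smooth and $\beta$ is closed but not exact. As in [BK, Assumption 1.1], suppose that $U$ is Morse–Smale, has a unique global minimizer $m$, and takes distinct values at its saddles. Normalize $U(m)=0$.

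The *Morse graph* of $U$ has the wells as vertices and the unstable manifolds of the saddles as edges. Let $\mathcal T$ be its minimal spanning tree for the weights $U(s)$. Each edge $s\notin\mathcal T$ closes a cycle $\gamma_s$ in $\mathcal T\cup\{s\}$. Let $s_*$ be the lowest such saddle with $\int_{\gamma_s}\beta\ne0$, and orient its edge so that
$$P:=\int_{\gamma_{s_*}}\beta>0 .$$
Let $\zeta$ be the path that follows $\mathcal T$ from $m$ to the initial vertex of this edge and then climbs the edge to $s_*$.

On $\tilde M$ write $\beta=dB$ and $f_c=U-cB$. The endpoints of a lift of $\zeta$ continue to critical points $m_c$ and $s_c$ of $f_c$. Put
$$h(c)=f_c(s_c)-f_c(m_c),\qquad A(c)=\frac{\lambda_{s_c}}{2\pi}\sqrt{\frac{H_{m_c}}{H_{s_c}}}.$$
Thus $h(0)=U(s_*)$ and $h'(0)=-\int_\zeta\beta$.

**Theorem C.** *There is $c_0>0$ such that, for small $\varepsilon$ and all $|c|\le c_0$,*
$$F_{\varepsilon,c}(\beta)=P\,A_\varepsilon(c)\,e^{-h(c)/\varepsilon}\big(1-e^{-cP/\varepsilon}\big),$$
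*where $A_\varepsilon$ is smooth and, uniformly in $c$,*
$$A_\varepsilon=A+O(\varepsilon),\qquad A_\varepsilon'=O(1),\qquad A_\varepsilon''=O(1).$$

**Corollary D.** *After decreasing $c_0$, the following holds for small $\varepsilon$. If $h'(0)<0$, the flux is strictly increasing on $[0,c_0]$. If $h'(0)>0$, then $\partial_cF_{\varepsilon,c}(\beta)$ is positive on $(0,c_\varepsilon)$ and negative on $(c_\varepsilon,c_0]$, where*
$$c_\varepsilon=\frac\varepsilon P\log\Big(1+\frac P{h'(0)}\Big)+O(\varepsilon^2).$$

**Example.** The example in [BK, §2] has $\beta=dx$ and
$$U=3-\sin y-2\cos\big(x-y-4\cos(y-\arccos\tfrac14)\big).$$
From the critical points and Hessians listed there,
$$P=2\pi,\qquad h(0)=2,\qquad h'(0)=2\sqrt{15}-\pi,\qquad PA(0)=\tfrac12(\sqrt{89}-9).$$
Negative resistance therefore begins at
$$c_\varepsilon=\frac{\varepsilon}{2\pi}\log\frac{2\sqrt{15}+\pi}{2\sqrt{15}-\pi}+O(\varepsilon^2)\approx0.137\,\varepsilon .$$

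**Remark.** The loops in Theorem A have no base point. Theorem 1.3 in the arXiv version of [BK] restates their Theorem 4.10 using loops based at the global minimum, and that restatement needs correcting. To see this, take $U_0=3-\cos x-2\cos y$ and $\beta=dx$. Modify $U_0$ inside a small disc in $\{U_0>5\}$ to create a global minimum of value $-1$, and perturb slightly to make it generic. For small $c$, the loop $\{y=0\}$ shows that the exponent is at most about $3$. Every noncontractible loop based at the global minimum climbs by at least about $6$.

## 2. Preliminaries

The constants $C,\kappa>0$ are independent of $\varepsilon$ and may change from line to line. We evaluate $f$ and $g$ along paths in $M$ by lifting the paths.

### Elliptic estimates

On $\tilde M$, the function $u=\rho e^{f/\varepsilon}$ satisfies
$$Lu=0,\qquad J=-\varepsilon e^{-f/\varepsilon}\nabla u=-\rho\,\nabla(f-W_\varepsilon).\tag{2}$$
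After a ball of radius $\varepsilon$ is rescaled to unit size, $Lu=0$ is uniformly elliptic with uniformly $C^1$ coefficients. Apply Harnack's inequality to $u$, and Schauder's estimates to $u$ and to $u-u(x)$ [GT]. This gives
$$|\nabla W_\varepsilon|\le C,\qquad |J|\le C\rho,\qquad \varepsilon|\nabla J|\le C\max_M|J|.\tag{3}$$
In particular, $\rho$ varies by a bounded factor on balls of radius $O(\varepsilon)$. Also $W_\varepsilon$ is bounded, since $\int\rho=1$.

Because $b=J/\rho-\nabla W_\varepsilon$ and $\operatorname{div}J=0$, we have, as in [BK, Prop. 3.5],
$$F_\varepsilon(\alpha)=\int_M|J|^2/\rho .\tag{4}$$

### Large deviations

Let $S(\gamma)=\frac14\int|\dot\gamma-b(\gamma)|^2dt$, and let $Q(x,y)$ be the infimum of $S$ over paths from $x$ to $y$. We use two results from [FW, Ch. 5, Thm 3.2; Ch. 6, §4]. Both allow drifts $b_\varepsilon\to b$ uniformly.

**(FW1)** On bounded time intervals, the diffusion satisfies the large deviation principle with good rate function $S$, uniformly in the starting point.

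**(FW2)** Under (F), the invariant measures satisfy the large deviation principle with a continuous rate function $W$ that depends only on $b$. It satisfies
$$W(x)=\min_{b(z)=0}\big(W(z)+Q(z,x)\big),$$
where the values $W(z)$ are given by the finite spanning-tree formula. The minimum may be restricted to stable equivalence classes. Under (MS) these are the wells.

By (3), under (F) we have $W_\varepsilon\to W$ uniformly.

### The flood level

For a path $\gamma$ from $x$ to $y$, concatenation gives
$$g(x)\le\max\big(g(y),\ \max_\gamma f\big).\tag{5}$$
This has the following immediate consequences.

- The function $g$ is Lipschitz, and it is locally constant on the wet set. Hence $\alpha=dD$ on the wet set.
- The function $g$ is nonincreasing along the flow, and constant along the forward orbit of a wet point. Hence lakes and their closures are forward invariant.

Every well is wet, and every lake contains a zero, namely a maximum point of $D$.

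Since $\frac14|\dot\gamma+\nabla f|^2\ge\dot\gamma\cdot\nabla f$, we have $\max_\gamma f\le f(x)+S(\gamma)$. With (5) this gives the first inequality below. The second holds under (F), by (FW2).
$$D(x)\le D(y)+S(\gamma),\qquad W(y)\le W(x)+S(\gamma).\tag{6}$$

Let $K\subset M$ be the union of the zeros and the closure of the wet set.

**Lemma 1.** *Suppose $\alpha$ has finitely many zeros. Then $g$ is locally constant on the lift of $K$. Consequently there is a continuous function $\xi$ on a neighbourhood of $K$, vanishing on $K$, such that $g-\xi$ is locally constant on the lift of that neighbourhood.*

*Proof.* By continuity, it suffices to show that $g$ takes finitely many values on the wet points near any given point.

Near a regular point of $f$, take a convex chart in which $f$ is a coordinate. For wet $x,y$ in the chart, (5) applied to the segment between them gives $g(x)\le\max(g(y),f(x))$. Hence $g(x)\le g(y)$, and by symmetry $g(x)=g(y)$.

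Near a zero $z$, take a closed ball containing no other zero, and cover its boundary by finitely many such charts. A component of the wet set in $\tilde M$ that meets the ball either meets the boundary or lies inside the ball. In the second case it contains a maximum point of $D$, which must be $z$. So only finitely many values occur.

Finally, put $\xi(x)=g(x)-g(y)$, where $y$ is any sufficiently near point of the lift of $K$. By compactness of $K$, this is well defined on a neighbourhood of $K$. ∎

Whenever Lemma 1 applies, we fix a smooth cutoff $\chi_K$ with values in $[0,1]$. It is supported in the domain of $\xi$ and equals $1$ on an open neighbourhood $N_K$ of $K$.

## 3. Proof of Theorem A

The upper bound comes from a maximum principle for the current.

**Lemma 2.** *If $\alpha$ is exact on an open set $\Omega\subsetneq M$, then*
$$\max_M|J|\le C\varepsilon^{-n}\max_{M\setminus\Omega}\rho .$$

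*Proof.* Let $\bar\rho=\max_{M\setminus\Omega}\rho$, and let $|J|$ attain its maximum $\bar J$ at $x$. If $\operatorname{dist}(x,M\setminus\Omega)\le2\varepsilon$, then (3) gives the claim. So assume otherwise.

Write $\alpha=-dV$ on $\Omega$ and put $\phi=V-W_\varepsilon$, so that $J=-\rho\nabla\phi$ on $\Omega$. The interval $I=\phi(B(x,\varepsilon))$ has length
$$|I|\le C\varepsilon\bar J/\rho(x).$$
Put
$$\Theta(t)=|I\cap(-\infty,t]|,\qquad\chi=\min\big(1,\operatorname{dist}(\cdot,M\setminus\Omega)/\varepsilon\big).$$
Extended by zero, $\chi\,\Theta(\phi)$ is Lipschitz on $M$. Testing $\operatorname{div}J=0$ against it gives
$$\int\chi\,1_I(\phi)\frac{|J|^2}\rho=\int\Theta(\phi)\,J\cdot\nabla\chi\le C|I|\,\frac{\bar\rho}\varepsilon\le\frac{C\bar J\bar\rho}{\rho(x)} .$$
By (3), $|J|\ge\bar J/2$ on a ball of radius $\varepsilon/C$ about $x$. So the left side is at least $C^{-1}\varepsilon^n\bar J^2/\rho(x)$, and the claim follows. ∎

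### Part (a)

Let $\psi=\min(W+D)$, and let $t^*$ be the infimum over loops in the statement. A loop with nonzero period meets the dry set, because $\alpha$ is exact on the wet set. Therefore
$$t^*\ge\min_{\{D=0\}}W\ge\psi .$$
The form $\alpha$ is exact on $\{W<t^*\}$, so Lemma 2 gives $\liminf(-\varepsilon\log\max|J|)\ge t^*$. Since $F_\varepsilon(\alpha)\le C\max|J|$, it remains to prove
$$\limsup\big(-\varepsilon\log F_\varepsilon(\alpha)\big)\le\psi .$$

Fix $x\in\tilde M$ and $\delta>0$. Take a path from $x$ along which $f\le g(x)+\delta$ and $f\to-\infty$. The function $\phi=f-W$ also tends to $-\infty$ along it. Stop the path when $\phi$ first equals $\phi(x)-\delta$. On the stopped path,
$$W=f-\phi\le W(x)+D(x)+2\delta .$$

Choose a connected, relatively compact open neighbourhood $N$ of this path on which $W\le W(x)+D(x)+3\delta$. The functions $f-W_\varepsilon$ converge uniformly to $\phi$, which is not constant on $N$. By lower semicontinuity of the Dirichlet integral,
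$$\liminf\int_N|\nabla(f-W_\varepsilon)|^2\ge\int_N|\nabla\phi|^2>0 .$$
The projection $N\to M$ has bounded multiplicity. Hence (2) and (4) give, for small $\varepsilon$,
$$F_\varepsilon(\alpha)\ge e^{-(W(x)+D(x)+4\delta)/\varepsilon}.$$
As $x$ and $\delta$ are arbitrary, (a) follows.

### Part (b)

The full limit exists by (FW2). If $W(x)=W(z)+Q(z,x)$, then (6) gives $W(x)+D(x)\ge W(z)+D(z)$. So the minimum defining $\psi$ is attained at a zero.

Now let $X$ be the stationary diffusion with drift $b_\varepsilon$ on the time interval $[0,1]$. Let $\hat F_\varepsilon$ be its flux of $\alpha$. By (FW1) and (FW2), $X$ satisfies the large deviation principle with good rate function
$$\mathcal I(\gamma)=W(\gamma_0)+S(\gamma).$$

Suppose $G-f$ is a continuous function on $M$, and put $\Psi_G(\gamma)=G(\gamma_0)-G(\gamma_1)$. Itô's formula and stationarity give $\hat F_\varepsilon=\mathbb E\,\Psi_G(X)$. Itô's formula also bounds every moment of $\Psi_G(X)$ uniformly in $\varepsilon$. By Hölder's inequality, an event of probability at most $e^{-t/\varepsilon}$ therefore contributes at most $e^{-(t-o(1))/\varepsilon}$ to this expectation.

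Take $G=g$. Then $\Psi_G$ vanishes unless the path meets the dry set, and on such paths $\mathcal I\ge\psi$ by (6). Hence $|\hat F_\varepsilon|\le e^{-(\psi-o(1))/\varepsilon}$.

For the lower bound, consider the compact set of paths $\mathcal K=\{\mathcal I\le\psi\}$. Since $W\ge\psi$ on the dry set, (6) shows that
$$\text{every }\gamma\in\mathcal K\text{ follows the flow from its first dry time onwards.}\tag{7}$$
Consequently $\Psi_g\ge0$ on $\mathcal K$, and equality forces $\gamma\subset K$. By compactness, for small $\eta>0$, every $\gamma\in\mathcal K$ with $\Psi_g(\gamma)\le2\eta$ lies in $N_K$.

Let $\xi_\eta$ be $\xi$ truncated to $[-\eta,\eta]$, and put $G=g-\chi_K\xi_\eta$. Then $|G-g|\le\eta$. On $N_K$, the function $G$ is a locally constant function plus $\xi-\xi_\eta$. The latter is a nondecreasing function of $\xi$ that vanishes near $K$. For $\gamma\in\mathcal K$ there are three cases.

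- If $\Psi_g(\gamma)>2\eta$, then $\Psi_G>0$ near $\gamma$.
- If $0<\Psi_g(\gamma)\le2\eta$, nearby paths lie in $N_K$, and $\xi$ is smaller at their end than at their start. So $\Psi_G\ge0$ near $\gamma$.
- If $\Psi_g(\gamma)=0$, then $\Psi_G=0$ near $\gamma$.

Thus $\Psi_G\ge0$ on a neighbourhood of $\mathcal K$. Its negative part therefore has expectation $O(e^{-(\psi+\kappa)/\varepsilon})$.

Some $\gamma^*\in\mathcal K$ has $\Psi_g(\gamma^*)>0$. Otherwise $\Psi_G$ would vanish near $\mathcal K$, and the choice $b_\varepsilon=b$ would contradict (a). Take $\eta<\Psi_g(\gamma^*)/2$. The large deviation lower bound near $\gamma^*$ now gives $\hat F_\varepsilon\ge e^{-(\psi+o(1))/\varepsilon}$. ∎

## 4. The current through a saddle

From now on $\alpha$ is smooth. Near a saddle $s$, choose Morse coordinates $x=(x_1,x')$ with
$$f=f(s)+\tfrac12\big(|x'|^2-x_1^2\big),$$
such that the $x_1$-axis is orthogonal to $\{x_1=0\}$ at $s$. At $s$, the inverse metric is then $\lambda_s\oplus\Lambda$ with $\Lambda$ positive definite, and the volume density is $H_s^{-1/2}$.

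Fix a small $r>0$ and $\tau\in\{\frac12,2\}$, and let $R$ be the box $\{|x_1|\le\tau r,\ |x'|\le r\}$. Its end faces are $R_\pm=\{x_1=\pm\tau r\}$, and its side is $\partial'R=\{|x'|=r\}$. The side is empty if $n=1$. Let $j_s$ be the flux of $J$ through $\Sigma=R\cap\{x_1=0\}$ in the direction of increasing $x_1$.

Put
$$\mathcal E(v,w)=\varepsilon\int_Re^{-f/\varepsilon}\,\nabla v\cdot\nabla w .$$
Let $q\in H^1(R)$ minimize $\mathcal E(q,q)$ subject to $q=1$ on $R_-$ and $q=0$ on $R_+$. Then $0\le q\le1$. Write $\operatorname{cap}_s=\mathcal E(q,q)$.

**Lemma 3.** *We have*
$$\operatorname{cap}_s=(2\pi\varepsilon)^{n/2}\frac{\lambda_s}{2\pi\sqrt{H_s}}\,e^{-f(s)/\varepsilon}\,(1+O(\varepsilon)).\tag{8}$$
*Let $p=|x'|^2/8-x_1^2/4$. There are values $u_\pm\in u(R_\pm)$ such that*
$$j_s=\operatorname{cap}_s\,(u_--u_+)+O\Big(\max_{\partial'R}\ \min(1,e^{p/\varepsilon})\,|J|\Big).\tag{9}$$
*Both estimates are locally uniform in smooth families of $f$.*

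*Proof.* Formula (8) is the classical capacity computation (compare [BEGK]). Let $(a^{ij})$ be the inverse metric times the volume density, and let $(a_{ij})$ be its inverse matrix. Then $a^{11}(0)=1/a_{11}(0)=\lambda_s/\sqrt{H_s}$.

For the upper bound, test with the function of $x_1$ whose derivative is proportional to $e^{-x_1^2/2\varepsilon}$. For the lower bound, use $a^{ij}\partial_iq\,\partial_jq\ge(\partial_1q)^2/a_{11}$ and apply Cauchy–Schwarz on each line $x'=\text{const}$. This gives
$$e^{f(s)/\varepsilon}\operatorname{cap}_s\ge\varepsilon\int e^{-|x'|^2/2\varepsilon}\Big(\int a_{11}\,e^{-x_1^2/2\varepsilon}dx_1\Big)^{-1}dx' .$$
By Laplace's method, both bounds agree with (8).

We turn to (9). Suppose $v\ge0$ on $R_-$ and $v\le0$ on $R_+$. For $t>0$, truncating $q+tv$ to $[0,1]$ gives an admissible function and does not increase the energy. Hence $\mathcal E(q,v)\ge0$.

Apply this to $v=u-a_+-(a_--a_+)q$, where $a_-=\min_{R_-}u$ and $a_+=\max_{R_+}u$. Then do the same with $-u$ in place of $u$. Since the faces are connected, we obtain
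$$\mathcal E(q,u)=\operatorname{cap}_s(u_--u_+)\quad\text{for some }u_\pm\in u(R_\pm).$$

Let $\nu$ be the outward normal. By (2) and the divergence theorem,
$$\mathcal E(q,u)=-\int_{\partial R}q\,J\cdot\nu,\qquad j_s=-\int_{\partial R}1_{\{x_1<0\}}\,J\cdot\nu .$$
The integrands agree on $R_\pm$. So it suffices to prove $|q-1_{\{x_1<0\}}|\le Ce^{p/\varepsilon}$.

For $w=e^{p/\varepsilon}$ we compute
$$\frac{Lw}w=\Delta p-\frac1\varepsilon\Big(\frac{\lambda_s}4x_1^2+\frac3{16}\Lambda x'\cdot x'+O(|x|^3)\Big).$$
For small $r$, we therefore have $Lw\le0$ in $R\setminus\{|x|\le C\sqrt\varepsilon\}$. Also $\partial_\nu w\ge0$ on $\partial'R$, because there $\nabla p\cdot\nabla|x'|^2=\frac12\Lambda x'\cdot x'+O(r^3)$.

Choose a constant $C_1$ with $C_1w\ge1$ on $\Sigma\cup\{|x|\le C\sqrt\varepsilon\}$. Then $v=(q-C_1w)_+1_{\{x_1>0\}}$ lies in $H^1(R)$ and vanishes on $R_\pm$. So $\mathcal E(q,v)=0$, while integration by parts gives $\mathcal E(w,v)\ge0$. Hence
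$$\mathcal E(v,v)=\mathcal E(q-C_1w,v)\le0,$$
and $v=0$. The same argument applies to $1-q$ on $\{x_1<0\}$. ∎

## 5. Proof of Theorem B

Call a quantity *negligible* if it is $O(e^{-(\psi+\kappa)/\varepsilon})$.

**Step 1: dominant lakes.** In a lake, (2) gives $\nabla(W_\varepsilon+D)=J/\rho$. By Theorem A, $J/\rho$ is exponentially small on compact subsets of $\{W<\psi\}$. So the set $\{W+D=\psi\}$ is both open and closed in each lake. Call a lake *dominant* if $W+D\equiv\psi$ on it, and call its outlets dominant too.

On compact subsets of a dominant lake $\ell$, the same gradient bound gives
$$\rho=u_\ell\,e^{D/\varepsilon}\big(1+O(e^{-\kappa/\varepsilon})\big)$$
for a number $u_\ell=e^{-(\psi+o(1))/\varepsilon}$. Laplace's method then yields
$$\mu(\ell)=u_\ell\,(2\pi\varepsilon)^{n/2}\sum_{\text{wells }v\in\ell}H_v^{-1/2}e^{D(v)/\varepsilon}\,(1+O(\varepsilon)).\tag{10}$$

For any other lake, $W+D>\psi$ in $\ell$ and $W\ge\psi$ on $\partial\ell$. Hence $\min_{\bar\ell}W+\max_\ell D>\psi$, and the terms of (1) that come from $\ell$ are negligible.

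**Step 2: zeros on the boundary of a lake.** Let $z$ be such a zero, and normalize $f(z)=0$. By Lemma 1, the wet points in a small Morse chart have $g=0$, and hence $f<0$. By (5), each component of $\{f<0\}$ in the chart is entirely wet or entirely dry. Two facts follow.

- If the unstable manifold of $z$ contains a dry point other than $z$, then $\{f<0\}$ is locally disconnected. So $z$ has index 1 and is an outlet.
- Near an outlet, with $x_1$ suitably oriented, $K=\{f\le0,\ x_1\le0\}$.

Lemma 1 also shows that a point of $K$ that is not a zero becomes wet immediately under the flow. So $\Gamma_s$ meets $K$ only at its two endpoints. The arcs $\Gamma_s$ are pairwise disjoint, since they lie on different orbits.

**Step 3: localization.** Let $\mathcal L$ be the union of the closures of the dominant lakes, and let $E=\{W=\psi,\ D=0\}$. We claim that
$$E\subset\mathcal L\cup\bigcup_{s\text{ dominant}}\Gamma_s .\tag{11}$$

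Let $y\in E\setminus\mathcal L$. By stationarity and the contraction principle, some path $\gamma$ on $[0,1]$ ends at $y$ and has $\mathcal I(\gamma)=\psi$. By (6), $W(\gamma_0)+D(\gamma_0)\le\psi$. If $\gamma_0$ were wet, its lake would be dominant, and (7) would give $y\in\mathcal L$. So $\gamma_0$ is dry, $\gamma$ is a flow line, and $\Phi_{-1}y\in E\setminus\mathcal L$. Iterating, the zero to which $y$ converges in backward time lies in $E$.

By Step 2, (11) follows once we show that every zero in $E$ lies in $\mathcal L$. Suppose not, and take a zero $z\in E\setminus\mathcal L$ of maximal index. Its index is at least 1, because wells are wet.

Choose a closed ball $N$ about $z$ that misses $\mathcal L$ and all other zeros. By (FW2), there are paths from a well $v$ to $z$ whose actions tend to $\psi-W(v)$. Let $y_k$ be the last point of the $k$-th path on $\partial N$, and let $S_k$ be the action of the remaining part. By (6),
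$$W(y_k)+S_k\le\psi+o(1),\qquad D(y_k)\le S_k .$$
Pass to a subsequence with $y_k\to y$. Then $W(y)+D(y)\le\psi$ and $y\notin\mathcal L$. So $y\in E$, and $S_k\to0$.

By Gronwall's inequality, paths with vanishing action converge to flow lines on bounded time intervals. Hence the forward orbit of $y$ stays in $N$ and converges to $z$. Its backward limit $z'$ lies in $E$, and by transversality $z'$ has larger index than $z$. By maximality, $z'\in\mathcal L$. Step 2 then says that $z'$ has index 1, a contradiction. This proves (11).

By (11) and (3), $J$ is negligible on every compact set disjoint from
$$K^+=K\cup\bigcup_{s\text{ dominant}}\Gamma_s .$$

**Step 4: the current through a dominant outlet.** Apply Lemma 3 with $\tau=2$, $f(s)=0$ and $r$ small.

The face $R_-$ is a compact subset of $\ell_s$ on which $D=-f$. So $u_-=u_{\ell_s}(1+O(e^{-\kappa/\varepsilon}))$. The face $R_+$ is dry and has $f\le-3r^2/2$, so $u_+$ is negligible.

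On the part of $\partial'R$ with $|x_1|\ge3r/4$, we have $p\le-r^2/64$, and Theorem A gives $|J|\le e^{-(\psi-o(1))/\varepsilon}$. The part with $|x_1|\le3r/4$ lies in $\{f>0\}$ and misses $K^+$. So the error in (9) is negligible. By (8) and (10),
$$j_s=\mu(\ell_s)\,k_s\,(1+O(\varepsilon))=e^{-(\psi+o(1))/\varepsilon}.\tag{12}$$

**Step 5: summing the currents.** Let $\omega$ be a smooth closed one-form that vanishes near $K$. We claim that
$$F_\varepsilon(\omega)=\sum_{s\text{ dominant}}j_s\int_{\Gamma_s}\omega+\text{negligible}.\tag{13}$$

Surround each dominant arc $\Gamma_s$ by a thin tube $N_s$ whose initial face lies in $\Sigma$. On $N_s$ write $\omega=d\theta_s$, with $\theta_s=0$ near the terminal point of $\Gamma_s$. Then $\theta_s=-\int_{\Gamma_s}\omega$ on the initial face.

Let $\chi_s$ be a cutoff that equals $1$ near $\Gamma_s$ and vanishes near the rest of the boundary of $N_s$, other than the initial face. The divergence theorem gives
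$$\int_{N_s}d(\chi_s\theta_s)(J)=\Big(\int_{\Gamma_s}\omega\Big)\int_\Sigma\chi_s\,J\cdot\nu ,$$
where $\nu$ points towards increasing $x_1$. For thin tubes, Step 2 shows that both $\omega-\sum_s1_{N_s}d(\chi_s\theta_s)$ and $(1-\chi_s)|_\Sigma$ are supported away from $K^+$. This proves (13).

Now put $G=g-\chi_K\xi$. This function is locally constant near $K$, and it is smooth off $K$, where $g=f$. So $\omega=-dG$ is smooth, vanishes near $K$, and is cohomologous to $\alpha$. Since $G=f$ at both endpoints of $\Gamma_s$, we have $\int_{\Gamma_s}\omega=\alpha(\Gamma_s)$.

By Theorem A, $F_\varepsilon(\alpha)$ is not negligible. Hence (12), (13) and Step 1 give (1).

**Step 6: the explicit cases.** By (FW2) and (6), the minimum of $W+D$ is attained at a well. So $\psi>0$, and the dry set has exponentially small mass. Every lake contains a well, so (i) follows.

For (ii), apply (13) to $\omega=d\chi$, where $\chi=1$ near $\bar\ell$ and $\chi=0$ near $K\setminus\bar\ell$. The left side is zero. So at each lake, the dominant currents arriving and leaving balance up to a negligible error.

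In view of (12), $T$ therefore maps the set of dominant lakes onto itself, and $j_s$ is constant along cycles up to negligible errors. Thus the dominant lakes are exactly those of $\mathcal O$.

On these lakes $W+D=\psi$, so $\psi\ge\max D$. Outside them, $W\ge\psi-D>0$. Hence $\sum_{\ell\in\mathcal O}\mu(\ell)=1-O(e^{-\kappa/\varepsilon})$. By (12), the common current is $(1+O(\varepsilon))/\sum_{\ell_s\in\mathcal O}k_s^{-1}$. This proves (ii). ∎

## 6. Proof of Theorem C

### 6.1 Dependence of the density on the tilt

The next lemma is a diffusion analogue of the entrywise perturbation bounds for finite Markov chains in [O]. Its bounds are polynomial in $1/\varepsilon$ even when the spectral gap is exponentially small.

**Lemma 4.** *For each $k$ there is $N$ such that $|\partial_c^k\rho|\le\varepsilon^{-N}\rho$ for $|c|\le1$ and small $\varepsilon$.*

*Proof.* The density is smooth in $c$, since zero is a simple eigenvalue. Put $w_k=\partial_c^k\rho/\rho$. We show by induction that $\|w_k\|_{C^1}$ is polynomially bounded, starting from $w_0=1$.

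Write $w=w_k$ and $Y=kw_{k-1}\beta^\sharp$. Differentiating the stationary equation gives
$$\operatorname{div}(wJ-\varepsilon\rho\nabla w+\rho Y)=0,\qquad\int w\rho=0 .\tag{14}$$
In nondivergence form, the equation reads
$$\varepsilon\Delta w-(\nabla W_\varepsilon+J/\rho)\cdot\nabla w=\operatorname{div}Y-\varepsilon^{-1}Y\cdot\nabla W_\varepsilon .$$
Let $a=\max w-\min w$, so that $|w|\le a$. By (3) and the interior gradient estimate at scale $\varepsilon$,
$$\varepsilon|\nabla w|\le C(a+\|Y\|_{C^1}).$$
It therefore suffices to bound $a$. We may assume $a>\|Y\|_{C^1}$, so that $|\nabla w|\le Ca/\varepsilon$.

Cover $M$ by $N_0\le C\varepsilon^{-n}$ closed balls $B_i$ of radius $\varepsilon$. There is an open interval $I\subset w(M)$ of length $a/(2N_0)$ that contains no endpoint of any interval $w(B_i)$. Each $w(B_i)$ then either contains $I$ or misses it.

Test (14) against $\Theta(w)$, where $\Theta'=1_I$. The term containing $J$ vanishes, because $\operatorname{div}J=0$. By Cauchy–Schwarz,
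$$\int\rho\,|\nabla\Theta(w)|^2\le\varepsilon^{-2}\|Y\|_\infty^2\int_{\{w\in I\}}\rho .$$
Among the balls with $w(B_i)\supset I$, choose the one, $B_*$, on which $\max\rho$ is largest. Then $\int_{\{w\in I\}}\rho\le C\min_{2B_*}\rho$, and so
$$\varepsilon^2\int_{2B_*}|\nabla\Theta(w)|^2\le C\|Y\|_\infty^2 .$$

On the other hand, $\Theta(w)$ has oscillation at least $a\varepsilon^n/C$ on $B_*$, and its Lipschitz constant is at most $Ca/\varepsilon$. So $2B_*$ contains two balls of radius $\varepsilon^{n+1}/C$ on which the values of $\Theta(w)$ differ by at least $a\varepsilon^n/C$. By Poincaré's inequality, the left side above is at least $C^{-1}a^2\varepsilon^{n(n+3)}$. Hence $a\le C\varepsilon^{-n(n+3)/2}\|Y\|_\infty$. ∎

### 6.2 The flux up to an exponentially small error

In the rest of this section, $o(1)$ refers to $(\varepsilon,c)\to(0,0)$. All estimates are uniform for small $\varepsilon$ and $|c|$. Put $\sigma=U(s_*)$.

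Apply (FW2) with limiting drift $-\nabla U$, along arbitrary sequences $(\varepsilon,c)\to(0,0)$. The rate function is that of the Gibbs measure, namely $U$. With (3), this gives
$$\rho=e^{-(U+o(1))/\varepsilon},\qquad u=\rho e^{f_c/\varepsilon}=e^{o(1)/\varepsilon}\ \text{ on compact subsets of }\tilde M.\tag{15}$$

**Step 1: $u$ is nearly constant on basins.** Let $v\in\tilde M$ be a local minimum of $U$. We claim that
$$u=u(v)+O(e^{-\kappa/\varepsilon})\tag{16}$$
on compact subsets of the basin of $v$ under $-\nabla U$.

Let $\chi$ be a cutoff supported close to $v$ and equal to $1$ near $v$. Caccioppoli's inequality gives
$$\int\chi^2e^{-f_c/\varepsilon}|\nabla u|^2\le4\int u^2e^{-f_c/\varepsilon}|\nabla\chi|^2 .$$
We have $U>U(v)$ on the support of $\nabla\chi$. So by (15), $\int|\nabla u|^2=O(e^{-\kappa/\varepsilon})$ on a small ball about $v$. Poincaré's inequality and the local boundedness estimate at scale $\varepsilon$ give (16) on a smaller ball $N$.

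A compact subset of the basin flows into the interior of $N$ in some fixed time $t_0$. By (FW1), outside an event of probability $O(e^{-\kappa/\varepsilon})$, the diffusion started in that subset stays in a fixed compact set until time $t_0$ and is then in $N$. Optional stopping for the local martingale $u(X_t)$, together with (15), proves (16).

**Step 2: saddle currents.** Let $s$ be a saddle of $U$. Lift its edge to $\tilde M$, and call the ends of the lift $v_-$ and $v_+$. Apply Lemma 3 with $\tau=\frac12$ at the nearby critical point of $f_c$, using Morse coordinates that depend smoothly on $c$.

The stable manifold is tangent to $\{x_1=0\}$. So for small $r$, and then small $c$, the faces $R_\pm$ lie in fixed compact subsets of the basins of $v_\pm$. Also $U\ge U(s)+r^2/4$ on $\partial'R$. From (3), (8), (9), (15) and (16) we obtain
$$j_s=\operatorname{cap}_s\big(u(v_-)-u(v_+)\big)+O(e^{-(U(s)+\kappa)/\varepsilon}),\qquad\operatorname{cap}_s=e^{-(U(s)+o(1))/\varepsilon}.\tag{17}$$

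**Step 3: topology.** We use a standard fact of Morse theory. For a regular value $t$, the group $H_1(\{U<t\})$ is generated by the cycles of the Morse graph whose edges all have $U(s)<t$. By minimality of $\mathcal T$, the highest edge of $\gamma_s$ is $s$. So the cycles $\gamma_s$ with $U(s)<t$ already generate this group. In particular $s_*$ exists, and $\beta$ is exact on $\{U<\sigma\}$.

Consider two cases at once:

- $s\in\mathcal T$, with $\omega=0$ and $a=1$;
- $s=s_*$, with $\omega=\beta$ and $a=P$.

Take a small $\eta>0$ and put $\Omega=\{U<U(s)+\eta\}$. Then $\Sigma\cap\Omega$ is a relatively closed, cooriented hypersurface in $\Omega$. The edge $s$ crosses it once, and lower edges miss it. Checking on the generators shows that, for every loop $\gamma$ in $\Omega$,
$$\int_\gamma\omega=a\,(\gamma\cdot\Sigma),$$
where $\gamma\cdot\Sigma$ is the intersection number. Hence $\omega=d\theta$ on $\Omega\setminus\Sigma$, for a function $\theta$ that jumps by $-a$ across $\Sigma$.

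Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\{U\le U(s)+\eta/2\}$. Since $\Sigma$ moves smoothly with $c$, we can take $\theta$ bounded on $\operatorname{supp}\chi$ uniformly in $c$. The divergence theorem gives
$$\int_{\Omega\setminus\Sigma}d(\chi\theta)(J)=a\int_\Sigma\chi\,J\cdot\nu .$$
Where $\chi\ne1$, we have $J=O(e^{-(U(s)+\kappa)/\varepsilon})$. So $F_{\varepsilon,c}(\omega)=aj_s+O(e^{-(U(s)+\kappa)/\varepsilon})$. In the two cases this reads
$$j_s=O(e^{-(U(s)+\kappa)/\varepsilon})\quad(s\in\mathcal T),\qquad F_{\varepsilon,c}(\beta)=Pj_{s_*}+O(e^{-(\sigma+\kappa)/\varepsilon}).\tag{18}$$

**Step 4: assembling.** Lift $\mathcal T$ to $\tilde M$ through $m_0$. By (17) and (18), $u=u(m_0)+O(e^{-\kappa/\varepsilon})$ at every vertex of the lifted tree.

Lift the edge $s_*$ so that it starts on this tree. It ends at the image of a vertex of the tree under a deck transformation that increases $B$ by $P$. This transformation multiplies $u$ by $e^{-cP/\varepsilon}$.

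Let $Z$ be the integral of $e^{-f_c/\varepsilon}$ over a ball of fixed small radius in Morse coordinates at $m_c$. Since $m$ is the unique global minimizer, (15) and (16) give
$$1=\int\rho=u(m_0)\,Z+O(e^{-\kappa/\varepsilon}).$$
Combining these facts with (17) and (18), we get
$$F_{\varepsilon,c}(\beta)=P\,\big(1-e^{-cP/\varepsilon}\big)\frac{\operatorname{cap}_{s_*}}Z+\mathcal R(c),\qquad|\mathcal R|\le e^{-(\sigma+\kappa)/\varepsilon}.\tag{19}$$
We now fix this $\kappa$.

### 6.3 Uniformity and derivatives

Write $\operatorname{cap}_{s_*}/Z=A^0_\varepsilon(c)\,e^{-h(c)/\varepsilon}$. By (8) and Laplace's method, $A^0_\varepsilon=A+O(\varepsilon)$.

We check that every derivative of $A_\varepsilon^0$ is $O(1)$. In Morse coordinates, $e^{f_c(s_c)/\varepsilon}\operatorname{cap}_{s_*}$ is the minimum, over a fixed affine space, of
$$\mathcal E_c(q,q)=\varepsilon\int_Ra_c^{ij}\,\partial_iq\,\partial_jq\;e^{(x_1^2-|x'|^2)/2\varepsilon}\,dx .$$
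As quadratic forms, $|\partial_c^k\mathcal E_c|\le C_k\mathcal E_c$ uniformly in $\varepsilon$. Differentiate the Euler–Lagrange equation $k$ times and test against $\partial_c^kq$. By induction this gives $\mathcal E_c(\partial_c^kq,\partial_c^kq)\le C_k\mathcal E_c(q,q)$. So each derivative of the minimum is bounded by a constant times the minimum.

The same holds for $e^{f_c(m_c)/\varepsilon}Z$, where only the volume density depends on $c$. This proves the claim about $A^0_\varepsilon$.

It remains to control $\mathcal R$. Let $\delta=\kappa/20$. Since $\beta$ is exact on $\{U<\sigma\}$, it is cohomologous to a smooth form $\omega$ that vanishes on $\{U\le\sigma-\delta/2\}$. Then
$$F_{\varepsilon,c}(\beta)=\int\big(\omega(b)+\varepsilon\operatorname{div}\omega^\sharp\big)\rho .$$
Choose $c_0$ small. By Lemma 4 and (15), the fourth derivative of this expression is $O(e^{-(\sigma-\delta)/\varepsilon})$ on $[-c_0,c_0]$. The main term of (19) satisfies the same bound, since $h(0)=\sigma$. Hence so does $\mathcal R^{(4)}$.

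On this fixed interval we have the interpolation inequality
$$\|\mathcal R^{(k)}\|_\infty\le C\big(\|\mathcal R\|_\infty+\|\mathcal R\|_\infty^{1-k/4}\,\|\mathcal R^{(4)}\|_\infty^{k/4}\big).$$
It gives $\|\mathcal R\|_{C^3}=O(e^{-(\sigma+4\delta)/\varepsilon})$.

At $c=0$ the diffusion is reversible, so $\mathcal R(0)=0$. Therefore $\mathcal R(c)/c=\int_0^1\mathcal R'(tc)\,dt$ satisfies the same bound in $C^2$. The formula in Theorem C holds with
$$A_\varepsilon=A_\varepsilon^0+\frac{\mathcal R(c)}c\cdot\frac{c\,e^{h(c)/\varepsilon}}{P(1-e^{-cP/\varepsilon})}.$$
The last factor is smooth, and for small $c_0$ it is $O(e^{(\sigma+\delta)/\varepsilon})$ in $C^2$. So $A_\varepsilon-A^0_\varepsilon$ is exponentially small in $C^2$. This proves Theorem C. ∎

**Proof of Corollary D.** For $c>0$, Theorem C gives
$$\varepsilon\,\partial_c\log F_{\varepsilon,c}(\beta)=\frac P{e^{cP/\varepsilon}-1}-h'(c)+\varepsilon\frac{A_\varepsilon'}{A_\varepsilon}.$$
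Decrease $c_0$ so that $h'$ stays bounded away from zero. If $h'(0)<0$, the right side is positive.

If $h'(0)>0$, the right side is negative on $[C\varepsilon,c_0]$ for a large constant $C$. It tends to $+\infty$ as $c\downarrow0$, and on $(0,C\varepsilon]$ its derivative is at most $-\kappa'/\varepsilon+O(1)<0$ for some $\kappa'>0$. So it has exactly one zero $c_\varepsilon$. This zero satisfies
$$\frac P{e^{c_\varepsilon P/\varepsilon}-1}=h'(0)+O(\varepsilon),$$
which gives the stated formula. ∎

## References

- **[BK]** Y. Baryshnikov, M. D. Kvalheim, *Flux in tilted potential systems: negative resistance and persistence*, Commun. Math. Phys. 400 (2023), 853–930. Numbering refers to arXiv:2108.06431.
- **[BEGK]** A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, *Metastability in reversible diffusion processes I*, J. Eur. Math. Soc. 6 (2004), 399–424.
- **[CJ]** K. J. Challis, M. W. Jack, *A tight-binding approach to overdamped Brownian motion on a multidimensional tilted periodic potential*, arXiv:1301.1369.
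- **[CM]** G. A. Cecchi, M. O. Magnasco, *Negative resistance and rectification in Brownian transport*, Phys. Rev. Lett. 76 (1996), 1968–1971.
- **[FG]** A. Faggionato, D. Gabrielli, *A representation formula for large deviations rate functionals of invariant measures on the one dimensional torus*, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012), 212–234.
- **[FW]** M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- **[KP]** S. M. Kozlov, A. L. Piatnitski, *Degeneration of effective diffusion in the presence of periodic potential*, Ann. Inst. H. Poincaré Probab. Statist. 32 (1996), 571–587.
- **[LaM]** C. Landim, C. Maura, *Full Γ-expansion for the level-two large deviation rate functionals of non-reversible one-dimensional diffusions with periodic boundary conditions*, arXiv:2606.17859.
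- **[LaS]** C. Landim, I. Seo, *Metastability of one-dimensional, non-reversible diffusions with periodic boundary conditions*, arXiv:1710.06672.
- **[LeS]** J. Lee, I. Seo, *Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring–Kramers formula*, arXiv:2008.08291.
- **[LM]** D. Le Peutrec, L. Michel, *Sharp spectral asymptotics for nonreversible metastable diffusion processes*, Probab. Math. Phys. 1 (2020), 3–53.
- **[LMN]** D. Le Peutrec, L. Michel, B. Nectoux, *Eyring–Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case*, arXiv:2509.17678.
- **[O]** C. A. O'Cinneide, *Entrywise perturbation theory and error analysis for Markov chains*, Numer. Math. 65 (1993), 109–120.
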